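\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cW}{\mathcal W}
\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\bT}{\mathbb T}
\newcommand{\ve}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\tmax}{\tau_{\max}}
\newcommand{\bl}{\bar\ell}
\newcommand{\hmu}{\hat\mu}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\area}{area}

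\begin{document}

\title[Exponential mixing for Sinai billiard flows]
{A Short Proof of Exponential Mixing\\ for Finite Horizon Sinai Billiard Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Baladi, Demers and Liverani that the
flow of a planar Sinai billiard with finite horizon has exponential decay of
correlations. We work on Young's rectangle for the collision map, with the true
stable and unstable manifolds. The cancellation at frequency $b$ comes from the
Cauchy--Schwarz inequality on squares of side $b^{-3/7}$, where these manifolds
are so close to parallel lines that the phase can be treated as bilinear.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction and statement of results}

The statistical theory of dispersing billiards began with Sinai's proof of
their ergodicity \cite{Si70}. For the collision map, exponential decay of
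correlations was obtained by Young \cite{Yo} and Chernov \cite{Ch99}. Such a
result gives no rate for the flow. Nothing is contracted in the flow direction,
and a rate has to come from cancellations between the flight times of different
orbits, as in Dolgopyat's work \cite{Do} on Anosov flows. For billiard flows
with finite horizon, Melbourne \cite{Me} proved superpolynomial decay and
Chernov \cite{Ch07} a stretched exponential bound. Exponential decay was
established by Baladi, Demers and Liverani \cite{BDL}, building on
\cite{Li,BL}. Their proof requires anisotropic Banach spaces for the flow,
mollification operators on these spaces, approximate unstable foliations with
delicate bounds on their holonomies, and a long cancellation argument. It is
the proof outlined in the recent survey \cite[\S7]{DL}, and we know of no other.

We give here a short proof based on Young's Markov structure for the collision
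map. The introduction of \cite{BDL} explains why this route looked unpromising:
the versions of Dolgopyat's argument for countable Markov partitions
\cite{BV,AGY,AM} rely on a regularity of the stable foliation which billiards
do not have.

The following observation makes such regularity unnecessary. At frequency $b$,
one has to bound an oscillatory integral over pairs formed by an unstable and a
stable manifold of Young's rectangle. The phase is $b$ times an integral of the
one-form $\sin\vf\,dr$ along these two curves, and on a square of side $\ve$
its useful part has size $b\ve^2$. Now, two long disjoint curves of bounded
curvature which pass within $\ve$ of each other make an angle $O(\ve^{1/2})$.
On the square we may thus replace each family of manifolds by parallel lines,
and the phase by a bilinear form, with an error $O(b\ve^{5/2})$. If
$\ve=b^{-3/7}$, then $b\ve^2$ is large and $b\ve^{5/2}$ is small, and the
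Cauchy--Schwarz inequality gains a power of $b$. The Cantor sets of manifolds
which meet the square may be very irregular. We only need to know that the
measure being integrated is dominated by area, and this follows from the
invariance of the Liouville measure.

Much of the framework is borrowed. The passage from twisted transfer operators
to correlations goes back to Pollicott \cite{Po} and Dolgopyat \cite{Do}. It
was carried out on Young towers, for slower rates, in \cite{Me,BBM}. The removal
of the stable coordinate by a coboundary is Sinai's \cite{Si72}. The relation
between temporal distance and symplectic area appears in \cite{KB,Li} and, for
billiards, in \cite{CM,Ch07}. The closest antecedent of Section~\ref{sec:dolgo}
is Liverani's argument \cite{Li}, also followed in \cite{BL,BDL}: it
approximates the temporal distance by the symplectic form and gains a power of
$b$ in time $O(\log b)$ by the Cauchy--Schwarz inequality. Viewing the
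cancellation as an uncertainty principle between past and future is in the
spirit of Tsujii \cite{Ts} and Dyatlov--Jin \cite{DJ}. Wu \cite{Wu} has recently
used this viewpoint for all H\"older equilibrium states of smooth contact Anosov
flows. Our contribution is the localisation and the area bound which make these
ideas work directly on the rectangle of a billiard.

The facts about billiards which we quote are listed in Section~\ref{sec:def}.
They concern only the collision map and were all available before \cite{BDL}.
The deepest is Young's construction, which \cite{BDL} does not use. No result of
\cite{BDL} enters our proof.

\subsection{The main results (Theorem~\ref{main} and Corollary~\ref{holder})}

Let $Q$ be the complement in $\bT^2$ of finitely many open convex scatterers
with pairwise disjoint closures, whose boundaries are $\cC^3$ curves of strictly
positive curvature. A point moves in $Q$ at unit speed, with elastic reflections
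at $\partial Q$. This defines the billiard flow $\Phi_t$ on
$\Omega_0=Q\times\mathbb S^1\subset\bT^3$, which preserves the normalised
Lebesgue measure $m$. We assume that the horizon is finite, that is, the time
between collisions is bounded. Let $\Omega$ be the quotient of $\Omega_0$ in
which incoming and outgoing vectors are identified. Lipschitz and H\"older norms
on $\Omega_0$ include the supremum norm and refer to the distance of $\bT^3$.
In particular, observables may jump at collisions.

\begin{theorem}[Correlations of the Sinai billiard flow]\label{main}
There exist $\upsilon_0>0$ and $C>0$ such that, for all Lipschitz functions
$f,\psi$ on $\Omega_0$ and all $t\ge0$,
\begin{equation}\label{eq:main}
\Big|\int(\psi\circ\Phi_t)\,f\,dm-\int\psi\,dm\int f\,dm\Big|
\le C\,|f|_{\Lip}\,|\psi|_{\Lip}\,e^{-\upsilon_0t}\,.
\end{equation}
Consequently, the conclusion of \cite[Theorem 1.2]{BDL} holds. Namely, there is
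$\upsilon_{Do}>0$ such that for each $\upsilon_1<\upsilon_{Do}$ one can find
$C_1>0$, a finite dimensional space $\cF\subset(\cC^1(\Omega_0))^*$, a nonzero
bounded operator $\Pi:\cC^2(\Omega_0)\cap\cC^0(\Omega)\to\cF$ and
$\widehat X\in L(\cF,\cF)$ with
\begin{equation}\label{eq:fine}
\Big|\int(\psi\circ\Phi_t)\,f\,dm-\int\psi\,e^{\widehat Xt}\Pi f\,dm\Big|
\le C_1|f|_{\cC^2(\Omega_0)}|\psi|_{\cC^1(\Omega_0)}e^{-\upsilon_1t}
\end{equation}
for all $t\ge0$, $\psi\in\cC^1(\Omega_0)$ and
$f\in\cC^2(\Omega_0)\cap\cC^0(\Omega)$. The spectrum of $\widehat X$ lies in
$\{-\upsilon_{Do}<\Re z<0\}\cup\{0\}$, and $0$ is a simple eigenvalue which
contributes $\int f\,dm$ to $\Pi f$.
\end{theorem}

\begin{cor}[Exponential mixing for H\"older observables]\label{holder}
Let $0<\kappa<1$. Then \eqref{eq:main} holds for $f,\psi\in\cC^\kappa(\Omega_0)$,
with $\cC^\kappa$ norms on the right-hand side and with $\upsilon_0$ replaced by
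$\kappa\upsilon_0/(2-\kappa)$.
\end{cor}

\begin{remark}[On resonances]
We obtain \eqref{eq:fine} with $\dim\cF=1$. This is no loss of generality: the
statement only asserts the existence of some $\upsilon_{Do}>0$, and lowering
$\upsilon_{Do}$ removes the nonzero eigenvalues of $\widehat X$. We do not
compare the numerical rates given by the two proofs.

A separate result, \cite[Theorem 1.4]{BDL}, describes the spectrum of the
generator of the flow on the Banach space constructed there. We do not reprove
its part (a), the discreteness of the spectrum in an explicit half-plane, which
involves no cancellation argument. Given (a), parts (b) and (c) follow from
\eqref{eq:main}. Indeed, the spectral projectors are determined by residues of
Laplace transforms of correlations of smooth functions. By \eqref{eq:main}, the
only pole of these transforms in $\Re z>-\upsilon_0$ is at $0$, with residue
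$\int\psi\,dm\int f\,dm$.
\end{remark}

Section~\ref{sec:def} recalls Young's rectangle and defines the transfer
operators $\cL_z$. Section~\ref{sec:prelim} computes their phase and proves the
area bound. Section~\ref{sec:LY} contains a Lasota--Yorke inequality and
expresses the Laplace transform of a correlation function through
$(1-\cL_z)^{-1}$. The heart of the proof is the cancellation estimate of
Section~\ref{sec:dolgo}, and we conclude in Section~\ref{sec:end}.

\medskip
\noindent{\bf Notation.} The letter $C$ and the symbol $O(\cdot)$ refer to
constants which depend only on the table and on the rectangle fixed in
Section~\ref{sec:young}. We write $|W|$ for the length of a curve and
$|\cdot|_\infty$ for the supremum norm.

\section{Definition of the return map and of the norms}\label{sec:def}

\subsection{Stable and unstable manifolds of the collision map}

Let $\cM\subset\Omega_0$ be the set of outgoing vectors at $\partial Q$, with
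the usual coordinates $(r,\vf)$. Here $r$ is arclength, and $\vf$ is the angle
with the normal, signed so that $p=\sin\vf$ is the component of the velocity in
the direction of increasing $r$. The collision map $T$ preserves the probability
measure $\mu=\mathrm{const}\cdot dr\,dp$, and is ergodic \cite{Si70},
\cite[Chapter 6]{CM}. Up to a null set, $(\Phi_t,m)$ is the suspension of
$(T,\mu)$ under the free flight time $\tau$, so it is ergodic too. We have
$0<\inf\tau\le\sup\tau=\tmax<\infty$. Put
\[
\tau_N=\sum_{j<N}\tau\circ T^j\,,\qquad \alpha=p\,dr\,.
\]

Stable and unstable manifolds will always be local and homogeneous in the sense
of \cite[Chapter 5]{CM}. Lengths are measured in the metric $dr^2+d\vf^2$. We use
the following properties.

\begin{itemize}
\item[(H1)] \cite[Chapter 4]{CM}. These manifolds are graphs $r\mapsto\vf(r)$
with uniformly Lipschitz derivative, and $|\vf'|$ is bounded away from $0$ and
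$\infty$. The unstable ones increase and the stable ones decrease.
\item[(H2)] \cite[(4.19)]{CM}. There is $\theta<1$ such that, for every arc $W$
of a stable manifold and every $j\ge0$, the map $T^j$ is smooth on $W$ and
$|T^jW|\le C\theta^{2j}|W|$. The same holds for $T^{-j}$ on unstable manifolds.
\item[(H3)] \cite[Lemma 5.27]{CM}. The logarithm of the Jacobian of $T^{-j}$
along an unstable manifold is $1/3$-H\"older, with a constant independent of $j$
and of the manifold.
\item[(H4)] \cite[Theorem 5.42]{CM}. The holonomy $x\mapsto x'$ between two
unstable manifolds, along stable manifolds, is absolutely continuous. The
logarithm of its Jacobian at $x$ is uniformly bounded, and is
$O(\dist(x,x')^{1/3}+\beta)$, where $\beta$ is the angle between the tangent
lines at $x$ and $x'$.
\end{itemize}

\subsection{Young's rectangle}\label{sec:young}

The following structure is constructed in \cite[\S\S1--3 and \S8]{Yo} and
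\cite{Ch99}. There are compact families $\Gamma^u$ and $\Gamma^s$, of pairwise
disjoint unstable and stable manifolds respectively, which we call
\emph{leaves}. Each $\gamma\in\Gamma^u$ meets each $\sigma\in\Gamma^s$ exactly
once. The set $\Lambda$ of intersection points lies in a curvilinear rectangle
$\cD$, which is bounded by four leaves and crossed from side to side by every
leaf. Fix $\gamma_0\in\Gamma^u$. Let $\nu$ be arclength on
$Y=\gamma_0\cap\Lambda$, and let $\pi:\Lambda\to Y$ be the projection along
stable leaves. Then $\nu(Y)>0$, and there are a countable partition $\{Y_i\}$ of
$Y$ (mod $0$) and integers $R_i\ge1$ with properties (Y1)--(Y4) below. On
$\Lambda_i=\pi^{-1}Y_i$ we set $R=R_i$ and $F=T^{R_i}$.

\begin{itemize}
\item[(Y1)] The map $T^{R_i}$ sends each stable leaf meeting $\Lambda_i$ into a
stable leaf. For each $\gamma\in\Gamma^u$ there is $\gamma'\in\Gamma^u$ with
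$T^{-R_i}\gamma'\subset\gamma$ and
$F(\gamma\cap\Lambda_i)=\gamma'\cap\Lambda$.
\item[(Y2)] $\int_Ye^{cR}\,d\nu<\infty$ for some $c>0$.
\end{itemize}

Thus $\bar F=\pi\circ F$ maps each $Y_i$ bijectively onto $Y$, and
$\pi F=\bar F\pi$. We remove from $Y$ the null set where some iterate of $\bar F$
is undefined, and we remove its preimage under $\pi$ from $\Lambda$. For a word
$w=i_0\dots i_{n-1}$, of length $|w|=n$, let
$Y_w=\bigcap_{k<n}\bar F^{-k}Y_{i_k}$. Write $y\mapsto wy$ for the inverse of
$\bar F^n:Y_w\to Y$. On $\pi^{-1}Y_w$ we have $F^n=T^{R_w}$, where
$R_w=\sum_kR_{i_k}\ge n$. Moreover $F^nY_w=\gamma_w\cap\Lambda$ for a leaf
$\gamma_w\in\Gamma^u$. Set $d(y,y')=\theta^n$, where $n\ge 0$ is the length of the
longest word $w$ with $y,y'\in Y_w$. After increasing $\theta$ if necessary, we
have the following.\footnote{See \cite[\S3]{Yo}. The separation time used there
is at least our $n$. Passing from the reference measure used there to $\nu$
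multiplies it by a positive Lipschitz function on $\gamma_0$, which does not
affect (Y3) and (Y4). The invariant measure given by the construction is $\mu$,
by ergodicity.}

\begin{itemize}
\item[(Y3)] The map $y\mapsto wy$ has a Jacobian $J_w>0$ with respect to $\nu$,
and $|\log J_w(y)-\log J_w(y')|\le C\,d(y,y')$ for all $w,y,y'$.
\item[(Y4)] There is an $F$-invariant probability measure $\hmu$ on $\Lambda$
such that
\[
\sum_{j\ge0}T^j_*\big(\hmu|_{\{R>j\}}\big)=\Big(\int R\,d\hmu\Big)\,\mu\,,
\qquad \pi_*\hmu=h\,\nu\,,
\]
where $h$ is Lipschitz for $d$, and $C^{-1}\le h\le C$.
\end{itemize}

We do not assume that $F$ is injective, and distinct words may give the same
leaf $\gamma_w$. Let us record two consequences. First, let $W$ be an arc of an
unstable leaf with endpoints $x,x'\in\pi^{-1}Y_w$. By (Y1), $T^{R_w}$ maps $W$
smoothly into an unstable leaf. So (H2) gives
\begin{equation}\label{eq:arc}
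|W|\le C\theta^{2|w|}\,,\qquad\text{and in particular}\quad
|W|\le C\,d(\pi x,\pi x')\,.
\end{equation}
Second, all leaves lie in one homogeneity strip, where $\cos\vf$ is bounded
below. Hence (H1) holds for the leaves in the coordinates $(r,p)$ as well. We
shall write them as graphs $p=\gamma(r)$ and $p=\sigma(r)$.

\subsection{The norms $\|\cdot\|_b$ and the operators $\cL_z$}

For $x\in\Lambda$, let $\chi(x)$ be the integral of $\alpha$ from $\pi x$ to $x$
along the stable leaf. It is bounded, and it vanishes on $Y$. Define
\[
\ell(x)=\tau_{R(x)}(x)\,,\qquad \bl=\ell-\chi\circ F\quad\text{on }\Lambda\,,
\qquad\quad \bl_n=\sum_{k<n}\bl\circ\bar F^k\quad\text{on }Y\,.
\]
Then $|\bl|\le\tmax R+C$. By (Y2) we can fix $a_0\in(0,1)$ so small that
\begin{equation}\label{eq:a0}
e^{a_0\tmax}\,\theta<1\,,\qquad \varpi:=e^{3a_0\tmax R}\in L^2(\nu)\,.
\end{equation}
By (Y4), we also have $\varpi\in L^2(\hmu)$.

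Let $\cB$ be the space of Lipschitz functions $(Y,d)\to\bC$, and let $\Lip(v)$
denote the Lipschitz constant of $v$. For $b\in\bR$ put
\[
\|v\|_b=|v|_\infty+\frac{\Lip(v)}{1+|b|}\,,\qquad \|v\|=\|v\|_0\,.
\]
These norms are equivalent and submultiplicative. If $|b-b'|\le1$, then
$\|\cdot\|_b\le2\|\cdot\|_{b'}$. For $|\Re z|<a_0$, the twisted transfer operator
$\cL_z$ and its iterates are given by
\begin{equation}\label{eq:L}
\cL_z^nv(y)=\sum_{|w|=n}J_w(y)\,e^{-z\bl_n(wy)}\,v(wy)\,.
\end{equation}
Thus $\int G\,\cL_zv\,d\nu=\int(G\circ\bar F)\,e^{-z\bl}\,v\,d\nu$ for bounded
measurable $G$.

\section{Preliminary lemmas}\label{sec:prelim}

\subsection{Flight times as integrals of $\alpha$}

The free flight time is the distance between two points of $\partial Q$, lifted
to the plane. Differentiating this distance, and recalling that reflection
preserves the tangential velocity, gives the classical identity
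$d\tau=T^*\alpha-\alpha$. Hence, if $T,\dots,T^N$ are smooth on an arc $W$ going
from $x$ to $x'$,
\begin{equation}\label{eq:action}
\tau_N(x')-\tau_N(x)=\int_{T^NW}\alpha-\int_W\alpha\,.
\end{equation}
This is how the contact structure of the flow enters the proof. Note that
$|\int_W\alpha|\le|W|$.

\begin{lemma}[Regularity of $\chi$]\label{lem:chi}
If $x,x'\in\Lambda$ lie on the same unstable leaf, then
$|\chi(x)-\chi(x')|\le C\,d(\pi x,\pi x')$.
\end{lemma}

\begin{proof}
Let $d(\pi x,\pi x')=\theta^n$. The points $\pi x,x,x',\pi x'$ are the corners of
a loop with two stable and two unstable sides. By \eqref{eq:arc}, the integral of
$\alpha$ around this loop is $\chi(x)-\chi(x')+O(\theta^{2n})$. Let
$k=\lfloor n/2\rfloor$. At the four corners, $F^k$ is the same power $T^N$, with
$N\ge k$, and $T^N$ is smooth on the four sides. When we add \eqref{eq:action}
over the sides, the flight times cancel. So $\alpha$ has the same integral around
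the loop and around its image. The stable sides of the image have length
$O(\theta^{2k})$ by (H2), and its unstable sides have length
$O(\theta^{2(n-k)})$ by \eqref{eq:arc}. Both bounds are $O(\theta^n)$.
\end{proof}

\begin{lemma}[The phase]\label{lem:phase}
Let $|w|=n$. The function $y\mapsto\bl_n(wy)$ has Lipschitz constant at most $C$.
Moreover, $\alpha$ has a primitive $P_w$ along $\gamma_w$ such that
\begin{equation}\label{eq:phase}
\bl_n(y)=(P_w-\chi)(F^ny)+O(\theta^n)\,,\qquad y\in Y_w\,.
\end{equation}
\end{lemma}

\begin{proof}
For $x\in\Lambda$, formula \eqref{eq:action} on the stable arc from $\pi x$ to $x$
reads $\ell(x)-\ell(\pi x)=\chi(Fx)-\chi(F\pi x)-\chi(x)$. In other words,
\[
\bl(\pi x)=\ell(x)+\chi(x)-\chi(Fx)\,.
\]
Summing along the $F$-orbit of $y\in Y_w$, we get
$\bl_n(y)=\tau_{R_w}(y)-\chi(F^ny)$. Fix $y_w\in Y_w$, and apply
\eqref{eq:action} to the arc of $\gamma_0$ from $y_w$ to $y$. For a suitable
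primitive $P_w$, this gives
\[
\bl_n(y)=P_w(F^ny)-\chi(F^ny)-\int_{y_w}^y\alpha\,.
\]
The last integral is $O(\theta^n)$ by \eqref{eq:arc}, which proves
\eqref{eq:phase}. Since $\pi F^n(wy)=y$, the Lipschitz bound follows from the same
formula, together with \eqref{eq:arc} and Lemma~\ref{lem:chi}.
\end{proof}

\subsection{Comparison with area}

For $|w|=n$, let $\lambda_w=F^n_*(\nu|_{Y_w})$. This is a measure on
$\gamma_w\cap\Lambda$, of mass $\nu(Y_w)$.

\begin{lemma}[Area bound]\label{lem:area}
\textup{(a)} The density of $\lambda_w$ with respect to arclength on
$\gamma_w\cap\Lambda$ is at most $C\nu(Y_w)$, and its logarithm is $1/3$-H\"older
with constant at most $C$.

\textup{(b)} Let $\lambda=\sum_{|w|=n}\lambda_w$. If $U\subset\cM$ is a Borel set
and $U'$ is its $C\theta^n$-neighbourhood, then $\lambda(U)\le C\area(U')$.
\end{lemma}

\begin{proof}
The density is the Jacobian of $T^{-R_w}$ along $\gamma_w$. So (a) follows from
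(H3), since $\gamma_w\cap\Lambda$ has length at least $C^{-1}$ by (H4). For (b),
we have $\dist(F^nx,F^n\pi x)\le C\theta^n$ by (H2). Thus (Y4) gives
\[
\lambda(U)=\nu\{y:F^ny\in U\}\le C\hmu\{x:F^n\pi x\in U\}
\le C\hmu(F^{-n}U')=C\hmu(U')\le C\mu(U')\,.\qedhere
\]
\end{proof}

\section{Lasota--Yorke bounds and the Laplace transform of correlations}
\label{sec:LY}

\subsection{Norm estimates for $\cL_z$}

\begin{proposition}[Lasota--Yorke inequality]\label{prop:LY}
The operators $\cL_z:\cB\to\cB$ depend holomorphically on $z$ in the strip
$|\Re z|<a_0$, and $\|\cL_z\|_b\le C$ if $|\Im z-b|\le1$. For $b\in\bR$, $n\ge1$
and $v\in\cB$,
\begin{equation}\label{eq:LY}
\|\cL_{ib}^nv\|_b\le C\big(|v|_{L^1(\nu)}+\theta^n\Lip(v)\big)\,.
\end{equation}
The operator $1-\cL_{ib}$ is Fredholm for every $b\in\bR$.
\end{proposition}

\begin{proof}
By (Y3), $\|J_w\|\le C\nu(Y_w)$. By Lemma~\ref{lem:phase}, if $|w|=n$ and
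$|\Im z-b|\le1$, then
\[
\big\|J_w\,e^{-z\bl_n(w\,\cdot)}\big\|_b\le C\nu(Y_w)\,e^{|\Re z|\tmax R_w}\,.
\]
Here we used $\bl_n=\tau_{R_w}+O(1)$ on $Y_w$. Since
$d(wy,wy')=\theta^nd(y,y')$, we also have
\[
\|v(w\,\cdot)\|_b\le\frac1{\nu(Y_w)}\int_{Y_w}|v|\,d\nu+2\theta^n\Lip(v)\,.
\]
Summing over $w$ in \eqref{eq:L} gives \eqref{eq:LY}. For $n=1$, the terms of
\eqref{eq:L} are entire in $z$, and the series converges in norm, locally
uniformly in the strip, by \eqref{eq:a0}. This proves the first assertion.

The sets $Y_w$ with $|w|=n$ have diameter at most $\theta^n$, and finitely many
of them carry all but an arbitrarily small part of $\nu$. So the unit ball of
$\cB$ is totally bounded in $L^1(\nu)$. By Hennion's theorem \cite{He}, this and
\eqref{eq:LY} imply that the essential spectral radius of $\cL_{ib}$ is at most
$\theta<1$.
\end{proof}

\subsection{The Laplace transform}

Let $f$ and $\psi$ have Lipschitz norm at most $1$ on $\Omega_0$. For $t\ge0$ and
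$\Re z>0$, set
\[
\rho(t)=\int(\psi\circ\Phi_t)\,f\,dm\,,\qquad
\hat\rho(z)=\int_0^\infty e^{-zt}\rho(t)\,dt\,.
\]

\begin{proposition}[Resolvent formula]\label{prop:laplace}
There are holomorphic functions $\rho_0(z)\in\bC$, $v_z\in\cB$ and
$K_z\in L^1(\nu)$ on the strip $|\Re z|<a_0$, each of norm at most $C(1+|z|)$,
such that
\begin{equation}\label{eq:laplace}
\hat\rho(z)=\rho_0(z)+\int_YK_z\cdot(1-\cL_z)^{-1}v_z\,d\nu
\end{equation}
whenever $0<\Re z<a_0$ and $1-\cL_z$ is invertible on $\cB$.
\end{proposition}

We need two lemmas. The first compares integrals along nearby orbits. For $g$
equal to $f$ or $\psi$, write
\[
I^g_z(x,N)=\int_0^{\tau_N(x)}e^{-zt}g(\Phi_tx)\,dt\,.
\]

\begin{lemma}[Nearby orbits]\label{lem:orbits}
Let $W$ be an arc from $x$ to $x'$, such that either $W$ lies in a stable leaf or
$W=T^{-N}W'$ with $W'$ in an unstable leaf. Then
\[
e^{-z\int_W\alpha}\,I^g_z(x',N)-I^g_z(x,N)=\sum_{j<N}e_j(z)\,,
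\]
where the $e_j$ are entire, do not depend on $N$, and satisfy, for
$|\Re z|\le a_0$,
\[
|e_j(z)|\le C(1+|z|)\,e^{a_0\tmax j}\big(|T^jW|+|T^{j+1}W|\big)\,.
\]
\end{lemma}

\begin{proof}
Let $g_z=I^g_z(\cdot,1)$, so that
$I^g_z(\cdot,N)=\sum_{j<N}e^{-z\tau_j}g_z\circ T^j$. By \eqref{eq:action}, the
identity holds with
\[
e_j(z)=e^{-z\tau_j(x)}\Big(e^{-z\int_{T^jW}\alpha}\,g_z(T^jx')-g_z(T^jx)\Big)\,.
\]
The free flights issued from $T^jx$ and $T^jx'$ stay within $C|T^jW|$ of each
other until one of them ends. By \eqref{eq:action}, their durations differ by at
most $|T^jW|+|T^{j+1}W|$. Hence
$|g_z(T^jx')-g_z(T^jx)|\le C(|T^jW|+|T^{j+1}W|)$. Finally, $|g_z|\le C$, and the
exponential inside the bracket is $1+O(|z|\,|T^jW|)$.
\end{proof}

The second lemma is a version of the disintegration formula of Butterley and
Melbourne \cite{BM}.

\begin{lemma}[Integrating out the stable direction]\label{lem:push}
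Let $H:\Lambda\to\bC$ be measurable, with $|H|\le\varpi$. Suppose that for all
$i$ and all $x,x'\in\Lambda_i$,
\[
|H(x)-H(x')|\le\varpi(x)\cdot
\begin{cases}
|W|&\text{if an arc $W$ of a stable leaf joins $x$ to $x'$,}\\
d(\pi Fx,\pi Fx')&\text{if $x$ and $x'$ lie on the same unstable leaf.}
\end{cases}
\]
Then the functions $v_n=\cL_0^{n+1}\big(h\cdot(H\circ F^n)|_Y\big)$ satisfy
$\|v_n\|\le C$ and converge pointwise to some $v\in\cB$. For every bounded
measurable $G$ on $Y$,
\[
\int_\Lambda H\cdot(G\circ\pi F)\,d\hmu=\int_Yv\,G\,d\nu\,.
\]
\end{lemma}

\begin{proof}
Let $|w|=n+1$. The points $F^n(wy)$, for $y\in Y$, lie on one unstable leaf and in
one set $\Lambda_i$, and $\pi F$ maps $F^n(wy)$ to $y$. So
$y\mapsto H(F^n(wy))$ has norm at most $2\varpi|_{\Lambda_i}$ in $\cB$. Summing
over $w$ gives $\|v_n\|\le C\int\varpi\circ\bar F^n\,d\nu$. This is at most $C$,
because $h\nu$ is $\bar F$-invariant and comparable to $\nu$. Next,
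\[
\int_Yv_nG\,d\nu=\int_\Lambda H(F^n\pi x)\,G(\pi F^{n+1}x)\,d\hmu(x)\,.
\]
Replacing $H(F^n\pi x)$ by $H(F^nx)$ changes this integral by
$O(\theta^n|G|_\infty)$, and by invariance it then equals
$\int H\cdot(G\circ\pi F)\,d\hmu$. Thus $(v_n)$ is a Cauchy sequence in
$L^1(\nu)$, whose limit satisfies the required identity. The $v_n$ are uniformly
Lipschitz and every ball of $Y$ has positive measure, so the convergence is
pointwise and the limit is in $\cB$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:laplace}]
For $\Re z>0$ and $x\in\Lambda$, let
$\Psi_z(x)=\int_0^\infty e^{-zt}\psi(\Phi_tx)\,dt$. This is a bounded function of
$x$. Apply Lemma~\ref{lem:orbits} to the stable arc from $\pi x$ to $x$, and let
$N\to\infty$. By (H2) and \eqref{eq:a0}, we get
\[
e^{-z\chi(x)}\Psi_z(x)-\Psi_z(\pi x)=E_z(x)\,,
\]
where $E_z(x)$ is holomorphic in $|\Re z|<a_0$ and bounded there by $C(1+|z|)$.
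Since $\Psi_z=I^\psi_z(\cdot,R)+e^{-z\ell}\,\Psi_z\circ F$, it follows that on
$\Lambda$
\begin{equation}\label{eq:renewal}
\Psi_z=K_z+e^{-z\bl}\,\Psi_z\circ\pi F\,,\qquad\text{with}\quad
K_z:=I^\psi_z(\cdot,R)+e^{-z\bl}\,E_z\circ F\,.
\end{equation}
The function $K_z(x)$ is holomorphic in $|\Re z|<a_0$, and
$|K_z|\le C(1+|z|)\varpi$. Multiply \eqref{eq:renewal} by $v\in\cB$ and integrate
over $Y$. This gives
\begin{equation}\label{eq:dual}
\int_Y\Psi_z\cdot(1-\cL_z)v\,d\nu=\int_YK_z\,v\,d\nu\,,\qquad 0<\Re z<a_0\,.
\end{equation}

By (Y4), the integral of a function $g$ against $m$ equals
$c_0\int_\Lambda\int_0^{\ell(x)}g(\Phi_ux)\,du\,d\hmu(x)$, where
$c_0^{-1}=\int\ell\,d\hmu$. Put $A_z=I^f_{-z}(\cdot,R)$. Then
\[
c_0^{-1}\hat\rho(z)=\int_\Lambda A_z\Psi_z\,d\hmu
-\int_\Lambda\iint_{0<t<u<\ell(x)}e^{z(u-t)}f(\Phi_ux)\,\psi(\Phi_tx)\,
dt\,du\,d\hmu(x)\,.
\]
We insert \eqref{eq:renewal} in the first term, and obtain
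\begin{equation}\label{eq:split}
\hat\rho(z)=\rho_0(z)+\int_\Lambda H_z\cdot(\Psi_z\circ\pi F)\,d\hmu\,,
\qquad H_z:=c_0\,A_z\,e^{-z\bl}\,.
\end{equation}
Here $c_0^{-1}\rho_0(z)$ is $\int A_zK_z\,d\hmu$ minus the triple integral. Since
$|A_z|\le Ce^{2a_0\tmax R}$ and $\varpi\in L^2(\hmu)$, the function $\rho_0$ is
holomorphic and $O(1+|z|)$ in the strip.

Let $W$ be an arc of a leaf joining $x,x'\in\Lambda_i$, and let $W'=T^{R_i}W$.
Lemma~\ref{lem:orbits}, (H2) and \eqref{eq:action} give
\begin{gather*}
|A_z(x)-A_z(x')|\le C(1+|z|)\,e^{2a_0\tmax R_i}\,(|W|+|W'|)\,,\\
|\bl(x)-\bl(x')|\le|W|+|W'|+|\chi(Fx)-\chi(Fx')|\,.
\end{gather*}
The right-hand side of the second line is at most $C|W|$ if $W$ is stable. If $W$
is unstable, it is at most $C\,d(\pi Fx,\pi Fx')$, by \eqref{eq:arc} and
Lemma~\ref{lem:chi}. So $H_z/(C(1+|z|))$ satisfies the hypotheses of
Lemma~\ref{lem:push}. We obtain $v_z\in\cB$, with $\|v_z\|\le C(1+|z|)$, such that
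the integral in \eqref{eq:split} equals $\int_Yv_z\Psi_z\,d\nu$. For each $y$, the
function $z\mapsto v_z(y)$ is a locally bounded limit of holomorphic functions.
Since $\|v_z\|$ is locally bounded, Cauchy's formula shows that $z\mapsto v_z$ is
holomorphic with values in $\cB$. Now \eqref{eq:dual} with
$v=(1-\cL_z)^{-1}v_z$ gives \eqref{eq:laplace}.
\end{proof}

\section{The Dolgopyat cancellation estimate (Lemma~\ref{lem:dolgo})}
\label{sec:dolgo}

\begin{lemma}[Dolgopyat bound]\label{lem:dolgo}
If $|b|$ is large enough and $\theta^n\le b^{-2}$, then
\[
|\cL_{ib}^nv|_{L^1(\nu)}\le C\,|b|^{-1/14}\,\|v\|_b\qquad\text{for all }v\in\cB\,.
\]
\end{lemma}

\begin{proof}
By complex conjugation we may assume that $b>0$. Let $\|v\|_b=1$, and let $G$ be
measurable on $Y$ with $|G|\le1$. All words below have length $n$. We have
\[
\int_YG\,\cL_{ib}^nv\,d\nu
=\sum_w\int_{Y_w}G(\pi F^ny)\,e^{-ib\bl_n(y)}\,v(y)\,d\nu(y)\,.
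\]
On $Y_w$, the function $v$ is within $(1+b)\theta^n$ of a constant $\xi_w$ with
$|\xi_w|\le1$. By \eqref{eq:phase}, the sum is therefore $I+O(b^{-1})$, where
\[
I=\sum_w\xi_w\int G(\pi x)\,e^{-ib(P_w-\chi)(x)}\,d\lambda_w(x)\,.
\]
We must show that $|I|\le Cb^{-1/14}$. We work in the coordinates $(r,p)$, at the
scale
\[
\ve=b^{-3/7}\,.
\]

\smallskip
\noindent{\it Step 1: Localisation.}
Cover the plane by the squares $S$ of side $2\ve$ centred at the points of
$\ve\mathbb Z^2$. Take a subordinate smooth partition of unity $\{\zeta_S\}$ whose
derivatives of order $k\le2$ are $O(\ve^{-k})$. Then $I=\sum_SI_S$, where $I_S$ is
obtained from $I$ by inserting the factor $\zeta_S(x)$. Only the $O(\ve^{-2})$
squares which meet $\Lambda$ contribute.

Every leaf crosses $\cD$ and has bounded slope. So there is a constant $C_*$ with
the following property. If $S$ is at distance more than $C_*\ve^{1/2}$ from
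$\partial\cD$, then each leaf meeting $S$ is defined for all $r$ within
$\ve^{1/2}$ of the projection of $S$ to the $r$-axis. We discard the other
squares. They lie in an $O(\ve^{1/2})$-neighbourhood of $\partial\cD$, so their
total contribution is $O(\ve^{1/2})$ by Lemma~\ref{lem:area}(b).

\smallskip
\noindent{\it Step 2: Straightening the leaves.}
Fix a remaining square $S$ and a point of $S\cap\Lambda$, which we take as the
origin of the coordinates. Let $\gamma_*$ and $\sigma_*$ be the leaves through
this point. Denote their slopes there by $c_u>0$ and $-c_s<0$, and put
$c=c_u+c_s$. These three numbers lie between $C^{-1}$ and $C$.

Let $\gamma$ be an unstable leaf meeting $S$. The function $D=\gamma-\gamma_*$
does not change sign on $[-\ve^{1/2},\ve^{1/2}]$, because distinct leaves are
disjoint. Also $D(0)=O(\ve)$, so that (H1) gives
\[
D(\pm\ve^{1/2})=\pm\ve^{1/2}D'(0)+O(\ve)\,.
\]
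Since these two values cannot have opposite signs, $D'(0)=O(\ve^{1/2})$. The same
argument applies to stable leaves. Hence all leaves $\gamma$ and $\sigma$ meeting
$S$ satisfy
\begin{equation}\label{eq:parallel}
\gamma'(r)=c_u+O(\ve^{1/2})\,,\qquad\sigma'(r)=-c_s+O(\ve^{1/2})
\qquad\text{for }r=O(\ve)\,.
\end{equation}
By transversality, the point $\gamma\cap\sigma$ lies in a square $S^*$ which is
concentric with $S$ and has side $C\ve$.

Let $\cW_S$ be the set of words $w$ such that $\gamma_w$ meets $S$, and put
$u_w=\gamma_w(0)$. Label each stable leaf meeting $S$ by the $r$-coordinate $s$ of
its intersection with $\gamma_*$, and call it $\sigma_s$. Let $E$ be the set of
these labels, and $|E|$ its Lebesgue measure. Only the points
\[
x(w,s)=\gamma_w\cap\sigma_s\,,\qquad w\in\cW_S\,,\ s\in E\,,
\]
contribute to $I_S$. By \eqref{eq:parallel}, for $r=O(\ve)$,
\[
\gamma_w(r)=u_w+c_ur+O(\ve^{3/2})\,,\qquad
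\sigma_s(r)=cs-c_sr+O(\ve^{3/2})\,.
\]
Thus $\gamma_w(r)-\sigma_s(r)=c\,(r-r_0)+O(\ve^{3/2})$, with $r_0=s-u_w/c$. It
follows that
\begin{equation}\label{eq:point}
x(w,s)=X_w(s)+O(\ve^{3/2})\,,\qquad X_w(s):=(r_0,\;u_w+c_ur_0)\,.
\end{equation}

Now $P_w$ and $\chi$ are primitives of $p\,dr$ along $\gamma_w$ and $\sigma_s$
respectively. Let $\bar r$ be the $r$-coordinate of $x(w,s)$. Up to a function of
$w$ alone and a function of $s$ alone, namely the values of these primitives at
$r=0$, the phase $(P_w-\chi)(x(w,s))$ equals
\[
\int_0^{\bar r}\big(\gamma_w(r)-\sigma_s(r)\big)\,dr
=-\frac{c\,r_0^2}2+O(\ve^{5/2})
=u_ws-\frac{cs^2}2-\frac{u_w^2}{2c}+O(\ve^{5/2})\,.
\]
(The difference $\gamma_w-\sigma_s$ is not affected by our change of origin.) So
there are real numbers $t_w$ and a real measurable function $t(s)$ such that
\begin{equation}\label{eq:bilinear}
(P_w-\chi)(x(w,s))=u_ws+t_w+t(s)+O(\ve^{5/2})\,.
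\end{equation}

\smallskip
\noindent{\it Step 3: Straightening the measures.}
Use $s\in E$ as a coordinate on $\{x(w,s):s\in E\}$. The density of $\lambda_w$
with respect to $ds$ is a product of three factors. The first is its density with
respect to arclength on $\gamma_w$, which is constant up to a factor
$1+O(\ve^{1/3})$ by Lemma~\ref{lem:area}(a). The second is the Jacobian of the
holonomy from $\gamma_*$ to $\gamma_w$, which is $1+O(\ve^{1/3})$ by (H4) and
\eqref{eq:parallel}. The third is the element of arclength of $\gamma_*$, which is
constant up to a factor $1+O(\ve)$. Therefore
\begin{equation}\label{eq:measure}
d\lambda_w=q_w\big(1+O(\ve^{1/3})\big)\,ds\quad\text{on }E\,,
\qquad\text{with}\quad 0<q_w\le C\nu(Y_w)\,.
\end{equation}

Let $J$ be an interval of length $\eta=(b\ve)^{-1}=b^{-4/7}$. The points $x(w,s)$
with $u_w\in J$ lie in the parallelogram defined by $|r|\le C\ve$ and
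$\dist(p-c_ur,J)\le C\ve^{3/2}$. Both $\ve^{3/2}=b^{-9/14}$ and $\theta^n$ are
less than $\eta$. So the $C\theta^n$-neighbourhood of this parallelogram has area
$O(\ve\eta)=O(1/b)$. Lemma~\ref{lem:area}(b) and \eqref{eq:measure} give
\begin{equation}\label{eq:nonconc}
|E|\sum_{w\in\cW_S:\ u_w\in J}q_w\le\frac Cb\,.
\end{equation}

\smallskip
\noindent{\it Step 4: Cancellation.}
The factor $G(\pi x(w,s))$ depends only on $s$. By \eqref{eq:point}, we have
$\zeta_S(x(w,s))=\zeta_S(X_w(s))+O(\ve^{1/2})$. Together with \eqref{eq:bilinear}
and \eqref{eq:measure}, this yields
\begin{equation}\label{eq:IS}
|I_S|\le M_S+C\big(\ve^{1/3}+b\ve^{5/2}\big)\lambda(S^*)\,,
\end{equation}
where, with $\tilde\xi_w=\xi_we^{-ibt_w}$,
\[
M_S=\int_E\Big|\sum_{w\in\cW_S}\tilde\xi_w\,q_w\,\zeta_S(X_w(s))\,
e^{-ibu_ws}\Big|\,ds\,.
\]
We apply the Cauchy--Schwarz inequality, and then extend the integral from $E$ to
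$\bR$. The function $s\mapsto\zeta_S(X_w(s))\,\zeta_S(X_{w'}(s))$ is supported in
an interval of length $2\ve$, and its second derivative is $O(\ve^{-2})$. Two
integrations by parts therefore give
\[
M_S^2\le C\,|E|\sum_{w,w'\in\cW_S}q_wq_{w'}\,
\frac{\ve}{(1+|u_w-u_{w'}|/\eta)^2}\,.
\]
For fixed $w$, divide $\bR$ into intervals of length $\eta$ and use
\eqref{eq:nonconc} on each of them. The factor $|E|$ cancels, and we find
\[
M_S^2\le\frac{C\ve}b\sum_{w\in\cW_S}q_w
\le\frac{C\ve}b\sum_{w\in\cW_S}\nu(Y_w)\,.
\]

It remains to sum over the $O(\ve^{-2})$ squares. Each leaf meets $O(\ve^{-1})$ of
them, so $\sum_S\sum_{w\in\cW_S}\nu(Y_w)\le C\ve^{-1}$. By the Cauchy--Schwarz
inequality,
\[
\sum_SM_S\le C\Big(\ve^{-2}\cdot\frac\ve b\cdot\ve^{-1}\Big)^{1/2}
=\frac C{\ve\,b^{1/2}}\,.
\]
The squares $S^*$ have bounded overlap, so $\sum_S\lambda(S^*)\le C$. From Step 1
and \eqref{eq:IS} we conclude that
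\[
|I|\le C\big(\ve^{1/2}+\ve^{1/3}+b\ve^{5/2}+\ve^{-1}b^{-1/2}\big)
\le Cb^{-1/14}\,.\qedhere
\]
\end{proof}

\section{Completing the proofs (exponential mixing of $\Phi_t$)}\label{sec:end}

\subsection{Proofs of Theorem~\ref{main} and Corollary~\ref{holder}}

In Section~\ref{sec:resolvent} we deduce the following bound from
Proposition~\ref{prop:LY} and Lemma~\ref{lem:dolgo}.

\begin{proposition}[The resolvent at high frequency]\label{prop:high}
There are $a_1\in(0,a_0)$ and $b_0,k\ge1$ such that, for $|a|\le a_1$ and
$|b|\ge b_0$, the operator $1-\cL_{a+ib}$ is invertible on $\cB$ and
$\|(1-\cL_{a+ib})^{-1}\|\le|b|^k$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{main}]
The set of $z$ for which $1-\cL_z$ is Fredholm is open. It contains the imaginary
axis by Proposition~\ref{prop:LY}, and it contains the region of
Proposition~\ref{prop:high}. Hence it contains a strip around the imaginary axis.
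By the analytic Fredholm theorem \cite[Appendix C]{DZ}, a holomorphic family of
Fredholm operators on a connected open set which is invertible at one point has a
meromorphic inverse. So $(1-\cL_z)^{-1}$ is meromorphic in this strip, with no
poles for $|\Im z|\ge b_0$. We can thus choose $\upsilon>0$, independent of the
observables, such that all its poles in $|\Re z|\le\upsilon$ lie on the imaginary
axis.

Let $f$ and $\psi$ have Lipschitz norm at most $1$. By
Proposition~\ref{prop:laplace}, $\hat\rho$ extends meromorphically to a
neighbourhood of the strip $|\Re z|\le\upsilon$. Its poles in this strip are
purely imaginary, and
\begin{equation}\label{eq:growth}
|\hat\rho(z)|\le C(1+|z|)^{k+2}\qquad
\text{if $|\Re z|=\upsilon$, or if $|\Re z|\le\upsilon$ and $|\Im z|\ge b_0$.}
\end{equation}

We next remove the poles. Let $\Pi_b$ be the orthogonal projection of $L^2(m)$
onto the space of functions $g$ with $g\circ\Phi_t=e^{ibt}g$ for all $t$. By the
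mean ergodic theorem,
\begin{equation}\label{eq:mean}
\lim_{a\downarrow0}a\,\hat\rho(a+ib)=\int f\cdot\Pi_b\psi\,dm\,.
\end{equation}
If $|b|\ge b_0$, the limit vanishes for all Lipschitz $f$ and $\psi$, so that
$\Pi_b=0$. By ergodicity, an eigenfunction $g$ of frequency $b$ has constant
modulus, and then $g^j$ is an eigenfunction of frequency $jb$. Hence $\Pi_b=0$ for
every $b\ne0$, while $\Pi_0\psi=\int\psi\,dm$. To prove \eqref{eq:main} we may
assume that $\int f\,dm=0$. Then the limit \eqref{eq:mean} vanishes for every $b$,
and $\hat\rho$ has no pole in $|\Re z|\le\upsilon$.

Fix a nonnegative $\phi\in\cC^\infty_c((0,1))$ of integral $1$, with Laplace
transform $\hat\phi$. Extend $\rho$ by zero to $t<0$, and for $0<\delta\le1$ put
$\rho_\delta(t)=\int\phi(u)\rho(t-\delta u)\,du$. The Laplace transform of
$\rho_\delta$ is $\hat\rho(z)\hat\phi(\delta z)$, and
$|\hat\phi(\delta z)|\le C(1+\delta|z|)^{-k-4}$ in the strip. By
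\eqref{eq:growth}, we may move the line of integration in the inversion formula
from $\Re z=\upsilon$ to $\Re z=-\upsilon$. This gives
\[
|\rho_\delta(t)|\le Ce^{-\upsilon t}\int_\bR
\frac{(1+|b|)^{k+2}}{(1+\delta|b|)^{k+4}}\,db\le C\delta^{-k-3}e^{-\upsilon t}\,.
\]
The points which have a collision within time $u$ form a set of measure $O(u)$,
so $|\psi\circ\Phi_u-\psi|_{L^1(m)}\le Cu$. Hence
$|\rho(t)-\rho_\delta(t)|\le C\delta$ for $t\ge1$. Taking
$\delta=e^{-\upsilon t/(k+4)}$ proves \eqref{eq:main} with
$\upsilon_0=\upsilon/(k+4)$.

Finally, any two points of $\Omega_0$ are joined in $\Omega_0$ by a path whose
length is at most $C$ times their distance. So the $\cC^1$ norm controls the
Lipschitz norm. Take $\upsilon_{Do}=\upsilon_0$, let $\cF$ be the space of constant
densities, and put $\Pi f=\int f\,dm$ and $\widehat X=0$. Then \eqref{eq:fine}
follows from \eqref{eq:main}, and the spectral assertions are clear.
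\end{proof}

\begin{proof}[Proof of Corollary~\ref{holder}]
Let $f$ be real, with $|f|_{\cC^\kappa}\le1$, and let $0<\delta\le1$. The function
$f_\delta(Z)=\inf_{Z'}\big(f(Z')+\delta^{\kappa-1}\dist(Z,Z')\big)$ has Lipschitz
norm $O(\delta^{\kappa-1})$, and $|f-f_\delta|_\infty\le\delta^\kappa$.
Approximate $\psi$ in the same way. By \eqref{eq:main}, the correlation is
$O(\delta^\kappa+\delta^{2\kappa-2}e^{-\upsilon_0t})$. Now take
$\delta=e^{-\upsilon_0t/(2-\kappa)}$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:high}}\label{sec:resolvent}

Let $|b|$ be large, and let $n$ be the least integer with
$\theta^n\le(|b|+1)^{-2}$, so that $n\le C\log|b|$. Suppose that $|b'-b|\le1$.
Inequality \eqref{eq:LY} gives $\Lip(\cL_{ib'}^nv)\le C|b|\,\|v\|_b$. A second
application of \eqref{eq:LY}, followed by Lemma~\ref{lem:dolgo}, gives
\[
\|\cL_{ib'}^{2n}v\|_b
\le C\big(|\cL_{ib'}^nv|_{L^1(\nu)}+\theta^n\Lip(\cL_{ib'}^nv)\big)
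\le C|b|^{-1/14}\|v\|_b\le|b|^{-1/15}\|v\|_b\,.
\]
On the disc $|z-ib|\le a_0/2$, Proposition~\ref{prop:LY} gives the crude bound
\[
\|\cL_z^j\|_b\le C^j\le|b|^{k_0}\,,\qquad j\le2n\,,
\]
with $k_0$ independent of $b$.

The function $z\mapsto\log\|\cL_z^{2n}\|_b$ is subharmonic. The imaginary axis cuts
the disc into two half-discs. Let $\omega(a)$ be the harmonic measure of the
circular part of the boundary of a half-disc, seen from its point $a+ib$. It does
not depend on $b$, and it tends to $0$ as $a\to0$. The maximum principle yields
\[
\log\|\cL_{a+ib}^{2n}\|_b
\le\Big(k_0\,\omega(a)-\frac{1-\omega(a)}{15}\Big)\log|b|\,.
\]
So there are $a_1>0$ and $b_0$ such that $\|\cL_z^{2n}\|_b\le1/2$ for $z=a+ib$ with
$|a|\le a_1$ and $|b|\ge b_0$. For such $z$,
\[
(1-\cL_z)^{-1}=(1-\cL_z^{2n})^{-1}\sum_{j<2n}\cL_z^j
\]
has norm at most $4n|b|^{k_0}$ with respect to $\|\cdot\|_b$. Since
$\|\cdot\|_b\le\|\cdot\|\le(1+|b|)\|\cdot\|_b$, the proposition follows with
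$k=k_0+2$, after increasing $b_0$. \qed

\end{document}
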